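\documentclass[12pt]{article}
\usepackage{amssymb, amsfonts, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Can}{\mathrm{Can}}

\begin{document}

\title{A short proof of the Adian--Atabekyan theorem on central extensions of free periodic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Adian and Atabekyan which realizes every countable abelian group $\D$ as the centre of an explicitly presented $m$-generated group $A_\D(m,n)$, the central quotient being the free Burnside group $B(m,n)$ with $m>1$ and odd $n\ge665$. The original proof rebuilds the Novikov--Adian theory with coefficients in $\D$. Here it is enough to compare two of Adian's classical groups $A(m,n)$, built from sets of periods that differ by the inversion of one word. For the periods of Atkarskaya, Rips and Tent the same conclusions are also obtained by a direct count, which assumes no result on central extensions.
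\end{abstract}

\section{Introduction}

This paper concerns central extensions of the free periodic groups of odd period. Throughout, $m>1$ is an integer, $n\ge665$ is odd, $F$ is the free group on $a_1,\dots,a_m$, and $N$ is the subgroup generated by all $n$-th powers in $F$. The \textit{free Burnside group} is $B(m,n)=F/N$.

In 1971 S.\,I.~Adian \cite{A71} constructed torsion-free central extensions $A(m,n)$ of free Burnside groups by an infinite cyclic group; the range $n\ge665$ is covered in his monograph \cite{A}. For odd $n>10^{10}$, I.\,S.~Ashmanov and A.\,Yu.~Olshanskii \cite{AO} showed that the defining relators of Olshanskii's presentation of $B(m,n)$ form a basis of the abelian group $N/[F,N]$ (see also \cite[\S31]{O}). In 2018 Adian and V.\,S.~Atabekyan \cite{AA} replaced the cyclic centre by an arbitrary countable abelian group $\D$, for all odd $n\ge665$. To do so they defined reversals, equivalence and coupling of words with coefficients in $\D$, and went through the simultaneous induction on the rank again. Their method has since been applied to other groups \cite{AG,G}. We show that their theorem needs no new induction.

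We now give the definitions, in the terminology of \cite[Ch.~I]{A}. Let $\E=\bigcup_{\alpha\ge1}\E_\alpha$, where $\E_\alpha$ is a set of elementary periods of rank $\alpha$. Call $\E$ \textit{admissible} if it meets, for every $\alpha$, the two requirements of \cite[VI.2.1]{A}:

(a) each elementary word $E$ of rank $\alpha$ satisfies ``$\mathrm{Rel}(E,A^n)$ or $\mathrm{Rel}(E,A^{-n})$'' for exactly one $A\in\E_\alpha$;

(b) each $A\in\E_\alpha$ satisfies $PA^nQ\in\overline{\mathcal M}_{\alpha-1}$ for some words $P$, $Q$.

In the monograph the set $\E$ is chosen subject only to these requirements, so its results hold for every admissible set. We use the following four, and nothing else about the notions occurring in (a) and (b).

\begin{itemize}
\item[(A1)] (Symmetry of the definitions, \cite[Ch.~I, \S5]{A}.) The set of elementary periods of rank $\alpha$ and the set $\overline{\mathcal M}_{\alpha-1}$ are closed under inversion of words.
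\item[(A2)] (\cite[VI.2.9, VI.2.13]{A}.) If $\E$ is admissible, then $N$ is the normal closure of $\{A^n\mid A\in\E\}$. The group $B(m,n)$ is not finitely presented, so $\E$ is infinite.
\item[(A3)] (\cite[VI.3.4]{A}.) The centre of $B(m,n)$ is trivial.
\item[(A4)] (\cite[VII.1.6]{A}.) If $\E$ is admissible, then the group
\begin{equation}\label{adian}
A(m,n)=\langle a_1,\dots,a_m,d\mid a_id=da_i\ (1\le i\le m),\ A^n=d\ (A\in\E)\rangle
\end{equation}
is torsion-free.
\end{itemize}

Fix an admissible set and a numbering $\E=\{A_1,A_2,\dots\}$ of it. Let
\begin{equation}\label{D}
\D=\langle d_1,d_2,\dots\mid r=1,\ r\in\mathcal R\rangle
\end{equation}
be any presentation of a finite or countable abelian group. The group $A_\D(m,n)$ has generators $a_1,\dots,a_m,d_1,d_2,\dots$ and defining relations
\begin{equation}\label{rel}
r=1\ \ (r\in\mathcal R),\qquad a_id_j=d_ja_i,\qquad A_j^n=d_j\qquad(1\le i\le m,\ j\ge1).
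\end{equation}
The main theorem of \cite{AA} reads as follows.

\begin{theorem}\label{t1}
Let $m>1$, let $n\ge665$ be odd, and let $\D$ be an abelian group with presentation \eqref{D}. Then $d_j\mapsto d_j$ embeds $\D$ in $A_\D(m,n)$, and:

1. $A_\D(m,n)$ satisfies the identity $[x^n,y]=1$;

2. its verbal subgroup defined by the word $x^n$ is $\D$;

3. its centre is $\D$;

4. $A_\D(m,n)/\D\simeq B(m,n)$.
\end{theorem}

The substance of the theorem is that the words $A_j^n$ are linearly independent modulo $[F,N]$. The passage from such independence to central extensions is standard, and we take it from \cite{AO} and \cite[\S31]{O}. The new step is the proof of independence. Applied to $\E$, statement (A4) says only that the coefficients of a linear relation have sum zero. But (a) and (b) do not distinguish a period from its inverse. So the sum is still zero after the sign of any one coefficient is changed, and that coefficient must vanish.

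The same argument gives the following result of \cite{AA}, obtained for $n>10^{10}$ in \cite{AO}.

\begin{corollary}
The Schur multiplier of $B(m,n)$ is free abelian of countably infinite rank.
\end{corollary}

\begin{proof}
By Hopf's formula the multiplier is the kernel of $N/[F,N]\to F/[F,F]\simeq\mathbb Z^m$. By Lemma~\ref{basis} below, $N/[F,N]$ is free abelian of countably infinite rank.
\end{proof}

Adian's theorem (A4) is itself proved by induction on the rank; we use only its statement. If one is free to choose the periods, then (A4) can be dispensed with as well. A.~Atkarskaya, E.~Rips and K.~Tent \cite{ART} constructed another system of defining relators $x^n$ for $B(m,n)$. Let $\mathcal X$ be the set of their periods $x$, taken once up to cyclic shift and inversion.

\begin{theorem}\label{t2}
Theorem~\ref{t1} remains true when the words $A_1,A_2,\dots$ in \eqref{rel} enumerate $\mathcal X$ in place of $\E$.
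\end{theorem}

The proof of Theorem~\ref{t2} quotes no result on central extensions or on asphericity. It cuts a relation into triangles with canonical sides, in the spirit of Rips and Sela \cite{RS}, and then applies the usual Euler count of small cancellation theory \cite[Ch.~V]{LS}.

In Section~2 we prove the independence of the words $A_j^n$, and in Section~3 we deduce Theorem~\ref{t1}. Section~4 contains the proof of Theorem~\ref{t2} and is not needed for Theorem~\ref{t1}.

\section{Auxiliary group $F/[F,N]$}

Put $U=F/[F,N]$ and $V=N/[F,N]$. The subgroup $V$ is central in $U$. Let $v_j\in V$ be the image of $A_j^n$.

\begin{lemma}\label{flip}
For every $k$, the set $\E^{(k)}$ obtained from $\E$ by replacing $A_k$ with $A_k^{-1}$ is admissible.
\end{lemma}

\begin{proof}
Let $A_k\in\E_\alpha$. By (A1), $A_k^{-1}$ is an elementary period of rank $\alpha$. The replacement only interchanges the two alternatives in (a), so (a) still holds. If $PA_k^nQ\in\overline{\mathcal M}_{\alpha-1}$, then $Q^{-1}(A_k^{-1})^nP^{-1}\in\overline{\mathcal M}_{\alpha-1}$ by (A1), which gives (b).
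\end{proof}

\begin{lemma}\label{basis}
The group $V$ is free abelian with basis $v_1,v_2,\dots$.
\end{lemma}

\begin{proof}
By (A2), $V$ is the normal closure in $U$ of the elements $v_j$. They are central, so they generate $V$. Suppose that $v_1^{c_1}\cdots v_s^{c_s}=1$, that is,
$$W=A_1^{nc_1}\cdots A_s^{nc_s}\in[F,N].$$

Consider the group \eqref{adian} built from any admissible set, and the homomorphism $\pi\colon F\to A(m,n)$ with $\pi(a_i)=a_i$. By (A2), $\pi(N)=\langle d\rangle$. This subgroup is central, so $\pi([F,N])=1$ and $\pi(W)=1$. Also $d\ne1$, since otherwise $A(m,n)$ would be the non-trivial periodic group $B(m,n)$, contrary to (A4). Hence $d$ has infinite order, again by (A4).

Put $c=c_1+\dots+c_s$ and let $1\le k\le s$. In the group built from $\E$ we have $A_j^n=d$ for all $j$. Thus $\pi(W)=d^{\,c}$, and
$$c=0.$$
By Lemma~\ref{flip} we may also use the group built from $\E^{(k)}$. There $A_k^n=d^{-1}$, while $A_j^n=d$ for $j\ne k$. Thus $\pi(W)=d^{\,c-2c_k}$, and
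$$c-2c_k=0.$$
Therefore $c_k=0$ for every $k$.
\end{proof}

\section{The proof of Theorem \ref{t1}}

Write $G=A_\D(m,n)$. The relations $A_j^n=d_j$ show that $a_1,\dots,a_m$ generate $G$, so every $d_j$ is central. The relations $r=1$ give a homomorphism $\iota\colon\D\to G$ with $\iota(d_j)=d_j$.

By Lemma~\ref{basis} there is an epimorphism $V\to\D$ with $v_j\mapsto d_j$. Its kernel $K$ is central in $U$, and hence normal. In $U/K$ the elements $v_jK$ are central, they equal the images of the words $A_j^n$, and they satisfy the relations $r=1$ because $V/K\simeq\D$. So $a_i\mapsto a_i$, $d_j\mapsto v_jK$ respects \eqref{rel} and defines a homomorphism $\psi\colon G\to U/K$. The composite $\psi\iota$ is the isomorphism $\D\to V/K$. Hence $\iota$ is injective, and we identify $\D$ with its image.

Setting all $d_j=1$ in \eqref{rel} leaves the relations $A_j^n=1$. So $G/\D\simeq B(m,n)$ by (A2), which is item~4. Consequently every $n$-th power in $G$ lies in the central subgroup $\D$, which gives item~1. The generators $d_j=A_j^n$ of $\D$ are themselves $n$-th powers, which gives item~2. Finally, a central element of $G$ has central image in $B(m,n)$, so it lies in $\D$ by (A3). This gives item~3 and completes the proof of Theorem~\ref{t1}.

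\section{The proof of Theorem \ref{t2}}

We first state what is taken from \cite{ART}. There are pairwise disjoint sets $\mathcal S_1,\mathcal S_2,\dots$ of \textit{relators}, denoted there by $\mathrm{Rel}_i$, whose union has normal closure $N$. Each $\mathcal S_\alpha$ consists of non-empty cyclically reduced words $x^n$ and is closed under cyclic shifts and inversion. Let $N_\alpha$ be the normal closure of $\mathcal S_1\cup\dots\cup\mathcal S_\alpha$, with $N_0=1$. For every $\alpha\ge0$ there is a set $\Can_\alpha$ of reduced words, and the following hold. The sign $\equiv$ denotes letter-for-letter equality.

\begin{itemize}
\item[(C1)] $\Can_\alpha$ contains exactly one word from each coset of $N_\alpha$ and is closed under inversion. In particular, $N_\alpha$ itself is represented by the empty word.
\item[(C2)] If $P,Q,S\in\Can_\alpha$ and $PQ=S$ modulo $N_\alpha$, then
$$P\equiv P'D_1X,\qquad Q\equiv X^{-1}D_2Q',\qquad S\equiv P'D_3Q',$$
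where no $D_i$ has a subword $x^{15}$ with $x^n\in\mathcal S_{\alpha+1}$.
\item[(C3)] If $x^n\in\mathcal S_{\alpha+1}$, there are words $L,M$ with $Lx^kM\in\Can_\alpha$ for all $k\ge15$.
\item[(C4)] A common prefix of distinct words $x^n,y^n\in\mathcal S_{\alpha+1}$ has length less than $16\min(|x|,|y|)$.
\end{itemize}

These come from the statements IH~3, IH~5--8, IH~10 and IH~11 of \cite[\S3]{ART}, which hold in all ranks with $\tau=15$, together with \cite[\S8]{ART}. Precisely, (C1) is IH~6--8, (C2) is IH~10 and (C4) is IH~5. Statement (C3) is IH~11, which applies because $x^{15}$ occurs in a word of $\Can_\alpha$ by the definition of the relators \cite[Definition~4.2, \S4.3]{ART}. We follow the formulations in \cite[\S2.2]{MMS}. That paper reports corrections to the printed text of \cite{ART}, which leave its constants unchanged.

Fix $\alpha$. A \textit{triangle} is a cyclically reduced word made of three consecutive, possibly empty, \textit{sides}, none of which has a subword $x^{15}$ with $x^n\in\mathcal S_{\alpha+1}$. The inverse of a triangle is a triangle. In (C2) the cyclic reduction of $D_1D_2D_3^{-1}$ is a triangle, and so in $F$
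\begin{equation}\label{tri}
PQ=(\text{a conjugate of a triangle lying in }N_\alpha)\cdot S.
\end{equation}
Call a list of words \textit{null} if some product of conjugates of its members, each used once, equals $1$ in $F$. The order is immaterial, since factors can be permuted by changing the conjugators.

\begin{lemma}\label{count}
Suppose that a null list consists of $s\ge1$ relators from $\mathcal S_{\alpha+1}$ and $t\le4s$ triangles. Then it contains two relators, one a cyclic shift of the inverse of the other, whose removal leaves a null list.
\end{lemma}

\begin{proof}
We use the dual form of van Kampen's lemma. A list is null if and only if its words can be written counterclockwise round disjoint discs in the plane so that disjoint arcs outside the discs match all the letters in mutually inverse pairs. (The arcs are the preimages of the midpoints of the edges under a map from a sphere with holes to a wedge of $m$ circles.)

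Draw the connected components of such a picture side by side. Some component contains a relator and has at most four times as many triangles as relators. It suffices to treat that component, so assume that the picture is connected.

View it as a plane graph whose vertices are the discs. No face has just one edge, because all the words are cyclically reduced. Group the arcs into \textit{bands}, putting two arcs in the same band when they enclose a bounded face with two edges. The two ends of a band read mutually inverse words. When each band is collapsed to one edge, every bounded face has at least three edges. By Euler's formula there are then at most $3(s+t)\le15s$ bands, and so at most $30s$ ends of bands.

Give each letter of a relator $x^n$ the weight $1/|x|$. The total weight is $ns$. Consider an end of a band which reads $w$ on a relator $R=x^n$.

Suppose first that the other end lies on a relator $R'$. The band then determines cyclic shifts $wp$ of $R$ and $wq$ of $R'^{-1}$. If $p\equiv q$, the two discs are distinct, since no non-trivial element of $F$ is conjugate to its inverse. Merging them along the band gives one disc with the freely trivial label $pp^{-1}$. So the list without $R$ and $R'$ is null, as required. We may therefore assume that this never happens. Then $w$ has weight less than $16$, by (C4).

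Suppose next that the other end lies on a triangle and passes through $c$ of the three junctions between its sides. Then $w$ splits into $c+1$ parts, each inverse to a subword of a side, and so each of weight less than $15$. Thus $w$ has weight less than $15+15c$. Each junction is passed by at most one end, so the numbers $c$ add up to at most $3t\le12s$.

Summing over all ends on relators, we obtain
$$ns\le16\cdot30s+15\cdot12s=660s,$$
which contradicts $n\ge665$.
\end{proof}

Let $C$ be the additive free abelian group with basis $e_x$, $x\in\mathcal X$. If a relator $R$ is a cyclic shift of $x^{\pm n}$ with $x\in\mathcal X$, put $e(R)=\pm e_x$. The sign is well defined, since $x^n$ is not conjugate to $x^{-n}$.

\begin{lemma}\label{hom}
For every $\alpha\ge0$ there is a homomorphism $\varphi_\alpha\colon N_\alpha\to C$ such that $\varphi_\alpha(uRu^{-1})=e(R)$ for all $u\in F$ and $R\in\mathcal S_1\cup\dots\cup\mathcal S_\alpha$.
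\end{lemma}

\begin{proof}
The case $\alpha=0$ is trivial. Suppose that $\varphi=\varphi_\alpha$ exists. It is invariant under conjugation, so it vanishes on $[F,N_\alpha]$. To define $\varphi_{\alpha+1}$ we must show that $e$ sums to zero over every null list of relators from $\mathcal S_1\cup\dots\cup\mathcal S_{\alpha+1}$. Placing the members of $\mathcal S_{\alpha+1}$ first, we see that it suffices to prove, for $R_i\in\mathcal S_{\alpha+1}$, that
\begin{equation}\label{step}
W=\prod_{i=1}^su_iR_iu_i^{-1}\in N_\alpha\quad\Longrightarrow\quad\varphi(W)=\sum_{i=1}^se(R_i).
\end{equation}

We use induction on $s$, the case $s=0$ being trivial. By (C3) and (C1), a relator $x^n\in\mathcal S_{\alpha+1}$ is conjugate to the product $(Lx^{n+15}M)(Lx^{15}M)^{-1}$ of two words of $\Can_\alpha$. Hence
$$W=\prod_{i=1}^sw_iP_iQ_iw_i^{-1},$$
where $P_i,Q_i\in\Can_\alpha$ and $P_iQ_i$ is conjugate to $R_i$. Replacing $w_i$ by another element of its coset modulo $N_\alpha$ does not change $W$ modulo $[F,N_\alpha]$, and so does not change $\varphi(W)$. We may therefore assume that $w_i\in\Can_\alpha$.

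Now $W$ is a product of $4s$ words of $\Can_\alpha$. Multiply them in turn, using \eqref{tri}. The last canonical word obtained is empty, since $W\in N_\alpha$. So $W$ is a product of conjugates of triangles $T_1,\dots,T_{4s-1}\in N_\alpha$, and the list of all $R_i$ and all $T_k^{-1}$ is null.

By Lemma~\ref{count} we can remove two relators with opposite values of $e$ and keep the list null. This means that some product $W'$ of conjugates of the other $s-2$ relators is again a product of conjugates of $T_1,\dots,T_{4s-1}$. Thus $W'\in N_\alpha$ and $\varphi(W')=\sum_k\varphi(T_k)=\varphi(W)$. The inductive hypothesis for $W'$ gives \eqref{step}.
\end{proof}

The maps $\varphi_\alpha$ extend one another, so they define a homomorphism on $N=\bigcup_\alpha N_\alpha$. It vanishes on $[F,N]$ and sends $x^n$ to $e_x$ for each $x\in\mathcal X$. The images of these words $x^n$ generate $V$, so they form a basis of $V$. The set $\mathcal X$ is infinite, because $B(m,n)$ is not finitely presented. Section~3 used only two properties of the words $A_j^n$: their normal closure is $N$, and their images form a basis of $V$. It therefore applies to $\mathcal X$ without change, and Theorem~\ref{t2} follows.

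\end{document}
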